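\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vac}{\mathrm{vac}}
\begin{document}
\title{Ma's method and the true entropy of diffusing $k$-mers on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma's coincidence method has been applied, with a sliding window, to hard $k$-mers that diffuse from a jammed state. We compare it with the true entropy of this process, for every $k\ge2$. We prove that the entropy grows by an extensive amount and that the steady state is asymptotically uniform on all configurations with the given particle numbers. The plain count of coinciding windows is inconsistent: at short times its error per cell does not vanish for any growing window. Two other counts, each taken from a single snapshot, have errors that vanish as the window side $L$ grows. The first is accurate at every fixed time and in the steady state. The second has error $O(1/L)$ in the steady state even when the number of windows is only the square root of the number of their states. No independence or mixing of the windows is assumed.
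\end{abstract}

\section{Introduction}\label{sec:intro}
A system with $\Omega$ equally likely microstates has Boltzmann entropy $\ln\Omega$ (we put $k_B=1$). Away from equilibrium, this is replaced by the Shannon entropy of the distribution of microstates. Enumeration is hopeless for a large dense system, so the entropy is estimated from coincidences~\cite{Ma}, window frequencies~\cite{Ulyanov} or compression~\cite{Martiniani}; see the review~\cite{Diamant}. The accuracy of coincidence counting is well understood for independent samples~\cite{Acharya,Skorski}. Consistent entropy estimates are also known for a fixed stationary ergodic source~\cite{OW,Kontoyiannis}.

Kokosinskii and Ulyanov~\cite{KU} applied Ma's method to a random walk of $k$-mers. They calculated the mean number of coincidences for independent uniform samples and observed that the sliding-window estimate grows with time. They noted that the windows need not be independent or uniform, so the relation of the estimate to the entropy remained open. That the walk reaches the Boltzmann ensemble has, to our knowledge, been supported only by simulations~\cite{Patra}.

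Here we treat the $k$-mer system itself. \Sref{sec:model} describes the system, the combinatory model and three ways of counting coincidences. In~\sref{sec:results}, we prove that the entropy grows (Result~\ref{r:growth}) and that the walk reaches the Boltzmann ensemble (Result~\ref{r:erg}). We then show that the count of~\cite{KU} is inconsistent (Result~\ref{r:pair}) and bound the errors of the other two counts (Results~\ref{r:geo} and~\ref{r:steady}). \Sref{sec:concl} gives a summary and states what remains open.

\section{Model and Methods}\label{sec:model}
\subsection{System under consideration}
The lattice is an $n\times n$ torus with $V=n^2$ cells. The length $k\ge2$ is fixed, and $n$ is large in terms of $k$. Positive constants $c$ and $C$ depend only on $k$ and may change from line to line. Distances are in the maximum norm. The \emph{anchor} of a $k$-mer is its leftmost or lowest cell. A configuration is thus a word with one of three letters in each cell: horizontal anchor, vertical anchor or neither.

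The initial state is produced by random sequential adsorption (RSA)~\cite{Evans}. Each of the $2V$ \emph{placements} of a $k$-mer receives an independent uniform arrival time in $[-1,0]$. A $k$-mer is deposited at that time if the placement is still empty. The state at time $0$ is jammed, that is, no placement is empty.

For $t>0$, each placement carries four independent Poisson clocks of rate $1/4$, one for each direction. When a clock rings, the $k$-mer at that placement, if there is one, shifts by one cell unless it would overlap another. This is the ``blind'' walk of~\cite{KU} in continuous time, with one attempt per particle per unit time on average.

The numbers $M_h$ and $M_v$ of horizontal and vertical $k$-mers are conserved. Let $\Omega$ be the number of configurations with these values of $M_h$ and $M_v$. Let $P_t$ be the law of the configuration, including the randomness of RSA, and let $S(t)$ be its Shannon entropy. The rates are symmetric, so the walk tends to the uniform law on the configurations reachable from its starting point. We denote this steady state by $t=\infty$.

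We write $H$ for Shannon entropy and use Fano's inequality~\cite{CT} in the following form. If two variables on $N$ values differ with probability at most $\eta$, then each has conditional entropy at most
\begin{equation}\label{eq:fano}
\ln2+\eta\ln N
\end{equation}
given the other. Hence the entropies of two laws at total variation distance $\eta$ differ by at most this amount.

\subsection{Ma's method in the combinatory model}
Throw $j\ge2$ balls independently into boxes with probabilities $p_i$, and put $\pi=\sum_ip_i^2$. Let $Z$ be the number of pairs of balls that share a box. Indicators of disjoint pairs are independent, and those of two pairs with a common ball have covariance $\sum_ip_i^3-\pi^2$. Since $\sum_ip_i^3\le\pi^{3/2}$ and $j^2\le4\binom j2$,
\begin{equation}\label{eq:var}
\mu:=\E Z=\binom j2\pi,\qquad
\mathrm{Var}\,Z\le\mu+j^3\Bigl(\sum_ip_i^3-\pi^2\Bigr)\le\mu+8\mu^{3/2}.
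\end{equation}
Ma's ratio $\binom j2/Z$ therefore estimates $1/\pi$. As is well known, $\ln(1/\pi)$ is the R\'enyi entropy of order two, and $\ln(1/\pi)\le H(p)$ by Jensen's inequality.

For $N\ge2$ equally likely boxes, $\mu=\binom j2/N$, as found in~\cite{KU}. The conclusion drawn there, that the ratio is unbiased, does not hold. Indeed, $Z$ is not constant, so Jensen's inequality gives $\E[\binom j2/Z]>N$, and the mean is infinite if $j\le N$. We use $j^2/(1+2Z)$ instead. For equal boxes, \eref{eq:var} gives $\mathrm{Var}\,Z\le\mu$, so $\Pr(Z<\mu/2)\le4/\mu$ and $\E[1/(1+2Z)]\le5/\mu$. Thus
\begin{equation}\label{eq:box}
\E\,\frac{j^2}{1+2Z}\le20N,
\end{equation}
which also holds for $j=0,1$.

\subsection{Three ways to count coincidences}
An $L\times L$ window, with $k\le L\le\sqrt n$, slides over all $V$ positions $x$. Its \emph{state} $W_x$ is the set of $k$-mers that meet it, in coordinates relative to $x$. The number $N$ of possible states satisfies $2^{L\lfloor L/k\rfloor}\le N\le3^{4L^2}$.

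The \emph{label} $\lambda(x)$ records the $k$-mers that cross the boundary of the window, together with the numbers of horizontal and vertical $k$-mers inside it. Let $N_\lambda$ be the number of states with label $\lambda$, so that $\sum_\lambda N_\lambda=N$. Each of the $4L$ boundary edges is either not crossed or crossed in one of $k-1$ ways. The number $\Lambda$ of labels therefore satisfies
\[
\Lambda\le k^{4L}(L^2+1)^2,\qquad \ln\Lambda\le CL .
\]

Let $Z$ now be the number of unordered pairs of positions with equal states. The estimate of~\cite{KU}, taken per cell, is
\[
s_{\rm pair}=\frac1{L^2}\ln\frac{V(V-1)}{2Z}.
\]
If $m_x$ is the number of positions whose state equals $W_x$, including $x$ itself, then $2Z/V$ is the arithmetic mean of $m_x-1$. Taking the geometric mean of $m_x$ instead gives
\[
s_{\rm geo}=\frac1{VL^2}\sum_x\ln\frac V{m_x}=\frac{H(\hat p)}{L^2},
\]
where $\hat p$ is the empirical law of the states. This is the usual block entropy, which was considered for $k$-mers in~\cite{Ulyanov}.

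Finally, let $n_\lambda$ be the number of positions with label $\lambda$. Let $Z_\lambda$ be the number of unordered pairs of them whose windows are \emph{disjoint} and have equal states. Put
\[
\hat N_\lambda=\frac{n_\lambda^2}{1+2Z_\lambda},\qquad
s_{\rm gr}=\frac1{VL^2}\sum_x\ln\hat N_{\lambda(x)} .
\]
Counting within groups of states goes back to Ma~\cite{Ma}; see also~\cite{Strong}. Our labels are chosen to make the combinatory model exact. Suppose that the configuration is uniform with given $M_h$ and $M_v$, and take any family of disjoint windows or other rectangles. Replacing their contents by any others with the same labels gives a valid configuration with the same $M_h$ and $M_v$. Hence:
\begin{quote}
(U) Given the labels of disjoint rectangles, their states are independent, and each is uniform on the states with its label.
\end{quote}

We will also use a \emph{grid} of $J=\lfloor n/L\rfloor^2$ disjoint windows. It leaves out at most $2nL\le2V/L$ cells. The states of the grid windows and the letters in these cells determine the configuration.

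\section{Results: The entropy of the $k$-mer system and its estimates}\label{sec:results}
\subsection{Growth of the entropy}
We first need a pattern that RSA produces with positive probability. Rectangles are taken in the square $[0,n)^2$, and $Q^{(r)}$ is the rectangle $Q$ with its $r$ outer layers removed. Consider the column number modulo $2k-1$. Call a cell a \emph{gap cell} if this residue lies in $\{0,\dots,k-2\}$ in an even row, or in $\{k-1,\dots,2k-3\}$ in an odd row. The other cells form horizontal $k$-mers, called \emph{bricks}. No two gap cells are vertical neighbours.

Let $\mathcal B(Q)$ be the event that, among the placements contained in $Q$, exactly the bricks contained in $Q^{(k)}$ arrive before time $-1/2$. Its probability is at least $4^{-|Q|}$, and these events are independent for disjoint rectangles. On $\mathcal B(Q)$, these bricks are all deposited, because every competing placement lies in $Q$ and arrives later. They leave no room for a $k$-mer through a gap cell of the \emph{core} $Q^{(3k)}$. So the jammed state agrees with the brick pattern in the core.

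For $t>0$, symmetry of the rates gives
\begin{equation}\label{eq:prod}
\frac{dS}{dt}=\frac14\sum_{\{a,b\}}\bigl(P_t(a)-P_t(b)\bigr)\ln\frac{P_t(a)}{P_t(b)},
\end{equation}
where the sum is over pairs of reachable configurations that differ by one shift. All terms are nonnegative. Keep only the shifts $a\to b$ in which a horizontal $k$-mer moves right and then has $k$ empty cells immediately to its left. Let $F=\sum P_t(a)$ and $G=\sum P_t(b)$, summed over these shifts. By the log-sum inequality, $dS/dt\ge\frac14(F-G)\ln(F/G)$.

Take $cV$ disjoint squares of side $10k$. For $t\le1$, each has probability at least $c$ that $\mathcal B$ occurs and no clock anchored in it has rung. Its core then contains a gap, a brick and one more gap cell in succession, which permits such a shift. Hence $F\ge cV$.

On the other hand, $G$ is at most the expected number of empty horizontal placements. There are none at time $0$, and a placement can become empty only after a ring within distance $k$ of it. Hence $G\le CtV$. Integrating the resulting bound on $dS/dt$ proves the following.

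\begin{result}\label{r:growth}
$S(t)$ is nondecreasing. There is $t_0=t_0(k)\in(0,1)$ such that $S(t)-S(0)\ge cVt\ln(1/t)$ for $0<t\le t_0$. In particular, $S(\infty)-S(0)\ge cV$.
\end{result}

\subsection{The steady state}
The walk is not irreducible in general; a close packing, for instance, cannot move at all. We show that one sufficiently large hole can grow until it has sorted the whole lattice. Growth from a rare seed is also the mechanism behind the ergodicity of the Kob--Andersen lattice gas~\cite{TBF}.

\paragraph{Ladders.}
Let $\ell(Q)$ be the width plus the height of $Q$, and let $\vac(Q)$ be its number of empty cells. A configuration has a \emph{ladder} if there are rectangles $Q_0\subset\dots\subset Q_r=[0,n)^2$, with $r\ge1$, such that $Q_0$ is empty and
\[
\vac(Q_i)\ge8k\,\ell(Q_{i+1})\qquad(0\le i<r).
\]
We claim that \emph{all configurations with a ladder and with the same $M_h$ and $M_v$ are reachable from one another}.

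Fix a grid of $k\times k$ \emph{tiles}. For a rectangle $D$, let $D^\circ$ be the union of the tiles contained in $D^{(k)}$. When both sides of $D$ exceed $8k$, this is a board of at least $4\times4$ tiles, and $|D^\circ|\ge|D|-4k\ell(D)$. A \emph{stock} is an arrangement in $D^\circ$ in which each tile holds either horizontal $k$-mers in its lowest rows or vertical ones in its leftmost columns. At most one tile of each orientation may be partly filled. A stock of $M$ particles occupies at most $M/k+2$ tiles.

The contents of a tile can be shifted into an adjacent blank tile, one $k$-mer at a time. On a rectangular board of at least $4\times4$ squares with at least two blanks, every arrangement of the pieces can be reached by such slides~\cite{Wilson,KMS}. So all stocks with the same particle numbers communicate, provided that two tiles are blank.

Such a stock can absorb a single $k$-mer lying in the otherwise empty ring $D\setminus D^\circ$. Suppose that it is horizontal. Bring the partly filled horizontal tile, or a blank if there is none, to the left side of $D^\circ$. The ring has width at least $k$ on every side, so the $k$-mer can travel around it and slide into the lowest free row of this tile. A vertical $k$-mer enters from below in the same way.

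Now enlarge $Q_0$ through the ladder, one row or column at a time. Every rectangle $D$ obtained satisfies $\vac(D)\ge8k\ell(D)$, where $\vac$ refers to the original configuration. In particular, both sides of $D$ exceed $8k$. We show by induction that the $k$-mers originally meeting $D$ can be moved into a stock in $D^\circ$ without moving any others. For $Q_0$ there is nothing to do.

Let $D'$ be $D$ with a new row on top; the other three cases are symmetric. At most $2\ell(D)$ particles cross the boundary of $D$, and at most $\ell(D)$ meet the new row. The number $M$ of $k$-mers originally meeting $D'$ therefore satisfies
\[
kM\le|D|-\vac(D)+3k\ell(D)\le|D^\circ|-k\ell(D)\le|D^\circ|-16k^2 .
\]
So they all fit into a stock in $D^\circ$ with at least two blanks.

Take the remaining $k$-mers that meet the new row one at a time, absorbing each before moving the next. A vertical one has its lowest cell in this row and is lowered by $k$ steps into the ring. A horizontal one lying within the row is lowered by one step. After that, at most two horizontal $k$-mers remain, protruding through the ends of the row. Each is slid inwards along the cleared row and then lowered. This also works for a $k$-mer that protrudes through both ends around the torus. Since $D^\circ\subset D'^\circ$, the induction step is complete.

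At the end, all particles form a stock in the same board, with at least two blanks. Shifts are reversible, so the claim follows.

\paragraph{A criterion.}
Given an integer $R\le n/2$, halve both sides of $[0,n)^2$ repeatedly, as evenly as possible. Stop at the level $i$ with $R\le n/2^i<2R$. The final rectangles, or \emph{leaves}, have sides between $R$ and $2R$. If a rectangle of this hierarchy has shorter side $s$, its parent has $\ell\le8s$. Call a leaf \emph{$\delta$-good} if it and all its ancestors have at least a fraction $\delta$ of empty cells. If $\delta R\ge64k$, then $\delta s^2\ge8k\cdot8s$ at every level. Hence:
\begin{quote}
(L) If $\delta R\ge64k$ and a $\delta$-good leaf $B$ contains an empty rectangle of area at least $8k\ell(B)$, then the configuration has a ladder.
\end{quote}

\paragraph{Uniform configurations.}
Let the configuration be uniform with $k(M_h+M_v)\le(1-\varepsilon)V$. Put $\delta=\varepsilon/2$ and $R=\lceil64k/\delta\rceil$. The maximal rectangles of the hierarchy with empty fraction below $\delta$ are disjoint, so they hold at most $\delta V$ empty cells. At least $\delta V$ empty cells thus lie in $\delta$-good leaves, and there are at least $\delta V/(4R^2)$ such leaves. The labels of the leaves determine which ones are good.

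A good leaf $B$ has $\vac(B)\ge\delta R\,\ell(B)/2\ge32k\ell(B)$. Arrange the $k$-mers contained in $B$ as a stock in $B^\circ$, filling the rows of tiles from the bottom. The crossing $k$-mers do not reach $B^\circ$, so this is a state with the same label. Its blank rows of tiles form an empty rectangle of area at least
\[
\vac(B)-4k\ell(B)-2k^2-k\ell(B)\ge8k\ell(B).
\]
By (U), each good leaf is in such a state with conditional probability at least $3^{-4R^2}$, independently of the others. By (L), the probability of having no ladder is at most
\begin{equation}\label{eq:noladder}
\bigl(1-3^{-4R^2}\bigr)^{\delta V/(4R^2)}.
\end{equation}

\paragraph{The jammed state.}
Now take $R=\lfloor\sqrt{\ln n}/3\rfloor$ and split each leaf into an upper and a lower half. Each upper half has the event $\mathcal B$ with probability at least $4^{-4R^2}\ge1/n$. Except with probability $\exp(-n/(4R^2))$, this happens in some leaf. Let $B$ be the first such leaf in a fixed order.

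Pack the lower halves with disjoint squares of side $10k$, so that every rectangle $Q$ of the hierarchy contains at least $c|Q|$ of them. Their events $\mathcal B$ are independent of one another and of $B$, and each event guarantees an empty cell. By Chernoff's bound, there is $\delta=\delta(k)>0$ such that $\vac(Q)<\delta|Q|$ has probability at most $e^{-c|Q|}$, given $B$. Summing over $B$ and its ancestors shows that $B$ is $\delta$-good except with probability $Ce^{-cR^2}\le Cn^{-c}$. In that case the whole lattice also has empty fraction at least $\delta$.

Let the core of the upper half of $B$ have width $w$. In each row, push the bricks contained in the core as far left as they can go within it. The row has at least $w/3-k$ empty cells in the core. They now form one interval, ending fewer than $k$ cells from the right side of the core. This creates an empty rectangle of width at least $w/3-2k$ and of the full height of the core. For large $n$, its area is at least $cR^2\ge8k\ell(B)$, and $\delta R\ge64k$. No particle has left $B$, so $B$ is still good, and (L) gives a ladder.

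Combining this with~\eref{eq:noladder} and the claim proves the following. The last assertion follows from the chain rule, since $(M_h,M_v)$ has entropy at most $2\ln(V+1)$ and $\ln\Omega\le V\ln3$.

\begin{result}\label{r:erg}
For every $\varepsilon>0$ and all $M_h,M_v$ with coverage at most $1-\varepsilon$, one communicating class contains all but a fraction $e^{-\gamma V}$ of the $\Omega$ configurations, where $\gamma=\gamma(k,\varepsilon)>0$ and $n$ is large. For some $\varepsilon=\varepsilon(k)$, the RSA state belongs to such a class with probability at least $1-Cn^{-c}$. Consequently, $P_\infty$ is within total variation distance $Cn^{-c}$ of the law that is uniform given $(M_h,M_v)$, and
\[
|S(\infty)-\E\ln\Omega|\le CVn^{-c}.
\]
\end{result}

\subsection{The geometric-mean count at finite times}
We control the dependence between windows by the standard method of tracing influence backwards in time~\cite{Harris,Penrose}. Call arrivals and rings \emph{events}, and locate each at the anchor of its placement. An event reads and changes only letters within distance $k$. On $[-1,t]$, events have intensity $2$ per cell.

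Let $W_x^m$ be the state at time $t$ obtained by executing only the events within distance $2km$ of the window. Suppose that $W_x^m\ne W_x$. Every differing letter was produced either by an omitted event or by an event that read a differing letter. Tracing back, we find $m$ events with decreasing times, the first within $2k$ of the window and each within $2k$ of the previous one. The expected number of such chains is at most
\[
(L+4k)^2\,\frac{[2(4k+1)^2(1+t)]^m}{m!}.
\]
Since $m!\ge(m/e)^m$, for $m\ge m_0:=2e^2(4k+1)^2(1+t)$ we obtain
\begin{equation}\label{eq:local}
\Pr(W_x^m\ne W_x)\le\eta:=25L^2e^{-m}.
\end{equation}
Put $d=L+4km$. The states $W_x^m$ have a common law $p^m$. They are independent on a lattice of $J'=\lfloor n/d\rfloor^2$ positions with spacing $d$, because they use disjoint sets of events.

Let $p_t$ be the law of $W_x$. Assume that $t\le L$, and take $m=\lceil m_0+3\ln L\rceil$. Then $\eta\le25/L$, $d\le CL$, and the quantity~\eref{eq:fano} is at most $CL$. Applying Fano's inequality to the $J'$ spaced windows, and subadditivity to the grid, gives
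\[
J'\bigl(H(p_t)-CL\bigr)\le S(t)\le JH(p_t)+2nL\ln3 .
\]
Here $1\ge J'L^2/V\ge1-8km/L-2L/n$ and $H(p_t)\le CL^2$. Therefore
\begin{equation}\label{eq:block}
\left|\frac{H(p_t)}{L^2}-\frac{S(t)}V\right|\le C\,\frac{t+\ln L}{L}.
\end{equation}

Let $\hat p^m$ be the empirical law of the $W_x^m$. Each of these variables is independent of each of the others, with at most $4d^2$ exceptions. So $\mathrm{Var}\,\hat p^m(w)\le4d^2p^m(w)/V$ for every state $w$. By the Cauchy--Schwarz inequality, the mean total variation distance between $\hat p^m$ and $p^m$ is at most $d\sqrt{N/V}$.

If $V\ge L^4N$, the mean distance between $\hat p$ and $p_t$ is thus at most $2\eta+d/L^2\le C/L$. By~\eref{eq:fano}, $\E|H(\hat p)-H(p_t)|\le CL$. Together with~\eref{eq:block}, this proves the next statement, which is trivial for $t>L$.

\begin{result}\label{r:geo}
If $V\ge L^4N$, then for every finite $t\ge0$,
\[
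\E\left|s_{\rm geo}-\frac{S(t)}V\right|\le C\,\frac{t+\ln L}{L}.
\]
\end{result}

\subsection{Inconsistency of the plain pair count}
Fix $t>0$, and let $L\to\infty$ with $n$ in any way. We show that, with probability tending to one, either $Z=0$ or
\begin{equation}\label{eq:pair}
s_{\rm pair}\le S(0)/V+4t+o(1).
\end{equation}
If $L>\ln n$, this is immediate, because $Z\ge1$ gives $s_{\rm pair}\le2\ln V/L^2\to0$.

Otherwise take $m=L^3$ in~\eref{eq:local}, so that $J'\ge cV/L^6$. Let $\pi$ and $\pi_t$ be the sums of squared probabilities of $p^m$ and $p_t$. Since $\pi\ge1/N\ge e^{-CL^2}$, we have $\eta=o(\pi)$, and hence $\pi/\pi_t\to1$.

The number of equal pairs among the $J'$ independent states $W_x^m$ has mean $\mu=\binom{J'}2\pi$. The number of pairs containing a position with $W_x^m\ne W_x$ has mean at most $2\eta\binom{J'}2=o(\mu)$. If $\mu\ge L$, then~\eref{eq:var} and the inequalities of Chebyshev and Markov give $Z\ge\mu/2$ with probability tending to one. If $\mu<L$, then $Z\ge1$ implies $Z\ge\mu/L$. In both cases, with probability tending to one, either $Z=0$ or
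\[
L^2s_{\rm pair}\le\ln(1/\pi_t)+C\ln L .
\]

The window keeps its state if no clock within distance $2k$ of it rings. This has probability $q=\exp[-2t(L+4k)^2]$ and is independent of RSA. Thus $p_t\ge qp_0$, and
\[
\pi_t\ge q^2\sum_wp_0(w)^2\ge q^2e^{-H(p_0)}.
\]
Using~\eref{eq:block} at time $0$ gives~\eref{eq:pair}. So the estimate exceeds $S(0)/V$ by at most $4t+o(1)$, whereas the true entropy per cell gains at least $ct\ln(1/t)$ by Result~\ref{r:growth}. Choosing $t$ with $c\ln(1/t)\ge6$ proves the following.

\begin{result}\label{r:pair}
There is $t_1=t_1(k)>0$ with the following property. For every fixed $0<t\le t_1$ and every choice of $L\to\infty$, with probability tending to one, either $s_{\rm pair}$ is undefined or
\[
s_{\rm pair}\le S(t)/V-t .
\]
\end{result}
The same proof applies if a window records only whether each cell is empty, horizontal or vertical, since this can only increase $Z$.

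\subsection{Coincidences in the steady state}
Let the configuration first be exactly uniform, with arbitrary admissible $M_h$ and $M_v$. Put $f_\lambda=n_\lambda/V$ and $\Phi=\sum_\lambda f_\lambda\ln N_\lambda$. Sums involving $f_\lambda$ run over the labels that occur.

For any translate of the grid, refilling its windows produces $\prod_xN_{\lambda(x)}$ distinct configurations with the same particle numbers. This product is at most $\Omega$. Taking logarithms and averaging over translates gives $J\Phi\le\ln\Omega$ for every configuration. Conversely, describe a configuration by the labels of the grid windows, their states and the remaining letters. The chain rule gives
\[
\ln\Omega\le J\ln\Lambda+J\,\E\Phi+2nL\ln3 .
\]
Together, these inequalities show that
\begin{equation}\label{eq:phi}
\frac\Phi{L^2}\le\frac{\ln\Omega}V+\frac CL,\qquad
\E\left|\frac\Phi{L^2}-\frac{\ln\Omega}V\right|\le\frac CL .
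\end{equation}

\paragraph{The grouped count.}
Assume that $V^2\ge N$, and consider
\[
\Delta=L^2s_{\rm gr}-\Phi=\sum_\lambda f_\lambda\ln\frac{\hat N_\lambda}{N_\lambda}.
\]
A window overlaps fewer than $4L^2$ others. The positions can therefore be split into $K\le4L^2$ families of disjoint windows. Let $n_{\lambda i}$ and $Z_{\lambda i}$ be the counts within family $i$. Since $n_\lambda^2\le K\sum_in_{\lambda i}^2$ and $Z_\lambda\ge Z_{\lambda i}$, property (U) and~\eref{eq:box} give
\[
\E\hat N_\lambda\le K\sum_i\E\,\frac{n_{\lambda i}^2}{1+2Z_{\lambda i}}\le20K^2N_\lambda .
\]
By Jensen's inequality, $\Delta\le\ln\sum_\lambda\hat N_\lambda/N_\lambda$. A second application gives
\[
\E\max(\Delta,0)\le\ln(1+20K^2\Lambda)\le CL .
\]

For the other direction, put $X_\lambda=N_\lambda(1+2Z_\lambda)/V^2$. Then
\[
-\Delta=\sum_\lambda f_\lambda\ln\frac{X_\lambda}{f_\lambda}+\sum_\lambda f_\lambda\ln\frac1{f_\lambda}
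\le\ln\sum_\lambda X_\lambda+\ln\Lambda .
\]
By (U), two disjoint windows with label $\lambda$ coincide with probability exactly $1/N_\lambda$. Each ordered pair of disjoint windows thus contributes at most $1$ to $\E\sum_\lambda2N_\lambda Z_\lambda$. Hence $\E\sum_\lambda X_\lambda\le N/V^2+1\le2$, and $\E\max(-\Delta,0)\le\ln3+\ln\Lambda\le CL$. With~\eref{eq:phi}, this gives $\E|s_{\rm gr}-\ln\Omega/V|\le C/L$.

\paragraph{The geometric-mean count.}
Assume that $V\ge L^4N$. Always $H(\hat p)\le\Phi+\ln\Lambda$, so every configuration satisfies $s_{\rm geo}\le\ln\Omega/V+C/L$.

For a lower bound, let the configuration have any law, with entropy $S$. Let $g$ be the empirical law of the states on one translate of the grid. It takes at most $(V+1)^N$ values, and each value corresponds to at most $e^{JH(g)}$ sequences of states~\cite{CT}. Therefore
\[
S\le N\ln(V+1)+J\,\E H(g)+2nL\ln3 .
\]
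The average of $g$ over translates is $\hat p$, so concavity lets us replace $H(g)$ by $H(\hat p)$. Also $N\ln(V+1)/V\le\ln(L^4N+1)/L^4\le C/L^2$. Thus $\E s_{\rm geo}\ge S/V-C/L$. In particular,
\begin{equation}\label{eq:bracket}
\frac{S(t)}V-\frac CL\le\E s_{\rm geo}\le\frac{\E\ln\Omega}V+\frac CL\qquad(0\le t\le\infty).
\end{equation}
For a uniform configuration $S=\ln\Omega$, and the two bounds give $\E|s_{\rm geo}-\ln\Omega/V|\le C/L$.

It remains to pass to the actual steady state. Both estimates lie in $[0,2\ln V]$, and either condition on $V$ forces $L\le C\sqrt{\ln n}$. By Result~\ref{r:erg}, the mean errors change by at most $Cn^{-c}\ln n\le C/L$. We have proved the following.

\begin{result}\label{r:steady}
In the steady state of the walk, and also in the uniform ensemble with any $M_h$ and $M_v$,
\[
\E\left|s_{\rm gr}-\frac{\ln\Omega}V\right|\le\frac CL\quad\mbox{if }V\ge\sqrt N,
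\qquad
\E\left|s_{\rm geo}-\frac{\ln\Omega}V\right|\le\frac CL\quad\mbox{if }V\ge L^4N .
\]
\end{result}

\section{Conclusion}\label{sec:concl}
For every $k\ge2$, the entropy of the diffusing $k$-mers grows by an extensive amount and ends at the Boltzmann value, up to $o(V)$. This gives a rigorous form of the conclusion of~\cite{KU} that the rearrangement is driven by entropy. The plain pair count used there does not measure this entropy in general. The geometric-mean count does, at every fixed time and in the steady state. In the steady state, the grouped count also keeps the main advantage of Ma's method: $\sqrt N$ windows suffice, although they are neither independent nor uniform. The proofs make no assumption about the equilibrium phase, so they also cover the phase-separated states observed for $k\ge7$~\cite{Patra}.

The results are asymptotic. The admissible windows have $L=O(\sqrt{\ln n})$, and our constants give no useful error bar for the values $n=256$, $L=7$ of~\cite{KU}. Inconsistency of the pair count is proved only at short times. For finite times of order $L$ or larger, we have only the bounds~\eref{eq:bracket}, and consistency uniformly in time remains open. Walks that violate detailed balance, such as the ``myopic'' one of~\cite{Ulyanov}, are not covered.

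\end{document}
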